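\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\newcommand{\myparagraph}[1]{\par\smallskip\par\noindent{\bf #1:~}}
\newcommand{\alg}[1]{\mbox{\sf #1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newtheorem{obs}{Observation}

\begin{document}
\title{Cover-Free Families: Derandomization with Almost Polynomial Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A family of subsets of $[n]$ is $(w,r)$-cover-free if, for all disjoint sets $A,B$ of sizes $w$ and $r$, some member contains $A$ and avoids $B$. Let $k=w+r$. Random families of size $\binom kw k^{O(1)}\log n$ have this property. In deterministic single-exponential time, the published constructions for $w=\Theta(r)$ lose a factor $2^{o(k)}$, and the splitting method of Naor, Schulman and Srinivasan loses $k^{O(\log k)}$. We reduce the loss to $k^{O((\log^*k)^2)}$. For any fixed $\varepsilon>0$, our construction takes time $O(2^{\varepsilon k})$ plus the time to write a family of this size. For any fixed $i$, the loss becomes polynomial if we allow time $2^{O(k\log^{(i)}k)}$, where $\log^{(i)}$ is the $i$-fold logarithm. Both results follow from a general derandomization of restrictions that are symmetric within a bounded number of classes of coordinates.
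\end{abstract}

\section{Introduction}

Many randomized algorithms begin by choosing a random set, in the hope that it contains a few unknown good elements and misses a few unknown bad ones. To derandomize this step, one needs a short list of sets that works wherever these elements lie. Such lists go back to the superimposed codes of Kautz and Singleton \cite{KS}. They are used to compute representative families \cite{FLPS}, to handle relaxed disjointness constraints \cite{GLP}, and to learn hidden hypergraphs \cite{ABM}. We study the following two construction problems.

\myparagraph{Cover-Free Family} Given $n$, $w$ and $r$, with $k=w+r\le n$, list a small family ${\cal F}\subseteq 2^{[n]}$ such that for all disjoint $A,B\subseteq[n]$ with $|A|=w$ and $|B|=r$, some $F\in{\cal F}$ satisfies $A\subseteq F$ and $B\cap F=\emptyset$.

\myparagraph{Symmetric Restriction} Given $n$ and a condition on $k$ symbols, which fall into a few classes of interchangeable symbols, list a small family of strings of length $n$ such that the condition is met, on any $k$ coordinates divided into such classes, by some string in the family (see Definition~\ref{def:sym}).

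\smallskip
For large $n$, a cover-free family has $\Omega(\binom kw\log n)$ members \cite{SWZ}. We call the ratio between the size of a family and $\binom kw\log n$ its {\em overhead}. Sampling each element with probability $w/k$ gives overhead $k^{O(1)}$. The question is how close a fast deterministic algorithm can come to this bound.

\subsection{Prior Work}

Naor et al.~\cite{NSS} showed how to reduce the universe to $k^2$ elements, and how to derandomize a probabilistic construction by going over all of its constraints. This gives polynomial overhead in time $k^{O(k)}$. To obtain single-exponential time, they split the universe into about $\log k$ parts and pay a factor $k^{O(1)}$ for each part. They apply this to universal sets and perfect hash families, and a routine adaptation gives cover-free families with overhead $k^{O(\log k)}$.

Fomin et al.~\cite{FLPS} constructed cover-free families, under the name lopsided universal sets, with overhead $2^{O(k/\log\log k)}$ in linear time. Bshouty and Gabizon~\cite{BG} obtained overhead $k^{O(1)}\binom kw^{o(1)}$ in almost linear time for all $w$ and $r$. For constant $w$, polynomial overhead is known \cite{PR,B}. Table~\ref{tab:known} summarizes the general bounds.

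\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Reference & Overhead & Time, apart from the output\\ \hline\hline
Naor et al.~\cite{NSS}, exhaustive & $k^{O(1)}$ & $k^{O(k)}$\\ \hline
Naor et al.~\cite{NSS}, splitting (adapted) & $k^{O(\log k)}$ & $2^{O(k)}$\\ \hline
Fomin et al.~\cite{FLPS} & $2^{O(k/\log\log k)}$ & linear\\ \hline
Bshouty and Gabizon~\cite{BG} & $k^{O(1)}\binom kw^{o(1)}$ & almost linear\\ \hline
{\bf This paper}, any fixed $\varepsilon>0$ & $k^{O((\log^*k)^2)}$ & $O(2^{\varepsilon k})$\\ \hline
{\bf This paper}, any fixed $i$ & $k^{O(1)}$ & $2^{O(k\log^{(i)}k)}$\\ \hline
\end{tabular}\smallskip
\caption{Deterministic constructions of $(w,r)$-cover-free families, where $k=w+r$.}
\label{tab:known}
\end{table}

\subsection{Our Results}

We construct cover-free families with overhead $k^{O((\log^*k)^2)}$ (Theorem~\ref{thm:fast}). When $w=\Theta(r)$, the running time is $n$ times the bound on the size. The result is one end of a tradeoff between overhead and time (Theorem~\ref{thm:cff}), which also yields polynomial overhead in time $2^{O(k\log^{(i)}k)}$ for every fixed $i$.

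Our main tool (Theorem~\ref{thm:sym}) applies to any symmetric restriction over a fixed alphabet. If a random string meets the condition with probability $\delta$, we list a family of size $\delta^{-1}k^{O(\log^*k)}\log n$ in single-exponential time.

These results have two limits. We do not obtain polynomial overhead in time $2^{O(k)}$. Also, when $w=o(r)$, the term $2^{\varepsilon k}$ can exceed the size of the output, and then the construction of \cite{BG} is faster than ours, although its size bound is larger in general.

\myparagraph{Technical Contribution} Exhaustive derandomization is too slow because there are $k^{\Theta(k)}$ ways to place $k$ elements in a universe of size $k^2$. With $O(k)$ buckets there are only $2^{O(k)}$ placements, but a constant fraction of the elements collide. Avoiding these collisions costs an exponential factor in the size.

We keep the collisions and correct them. The symbol of an element is a sum of table entries, one for each level of a nested sequence of partitions into buckets. Suppose that we average over the tables of the first $j$ levels. An element that is alone in its level-$j$ bucket then has a uniform symbol, whatever the finer tables contain. Hence the next table has to serve only the elements that still collide. Since these are few, its buckets can be exponentially finer without exceeding $2^{O(k)}$ constraints, and $O(\log^*k)$ levels suffice. Each table is chosen to raise the conditional probability of success by a factor that nearly equals the number of candidates for that table. The sizes therefore telescope, with a polynomial loss per level.

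The greedy step and the reduction of the universe are from \cite{NSS}. Refining only the buckets that contain collisions is in the spirit of \cite{FKS}, and sums of table entries are familiar from tabulation hashing \cite{PT}. In Section~\ref{sec:cff} we reveal a biased coin digit by digit, a classical device (see \cite{KY}).

\myparagraph{Organization} Section~\ref{sec:prel} contains definitions and two basic tools. Section~\ref{sec:sym} derandomizes symmetric restrictions. Section~\ref{sec:cff} builds cover-free families on top of this result, and Section~\ref{sec:app} gives further applications.

\section{Preliminaries}\label{sec:prel}

We begin with the formal definition of the second problem.

\begin{definition}\label{def:sym}
Let $s=s_1+\cdots+s_c\ge1$ and $m\ge2$. A {\em symmetric restriction} is a nonempty set $E\subseteq\Z_m^{s_1}\times\cdots\times\Z_m^{s_c}$ that is invariant under permuting the coordinates within each of the $c$ blocks. Its {\em density} is $\delta=|E|/m^s$. A family ${\cal H}\subseteq\Z_m^{V}$ {\em satisfies} $E$ if, for all pairwise disjoint $S_1,\dots,S_c\subseteq V$ with $|S_i|=s_i$, some $x\in{\cal H}$ has $(x|_{S_1},\dots,x|_{S_c})\in E$.
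\end{definition}

\myparagraph{Notation} Logarithms are binary unless written $\ln$. Throughout, $k\ge2$, $n\ge 2$, and $g$ is an integer with $1\le g\le k$ that controls the running time. Let $\tau_0=g$ and $\tau_{i+1}=2^{\tau_i}$, and let $\lambda=\lambda(k,g)$ be the least $i\ge1$ with $\tau_i\ge k$. Thus $\lambda(k,1)=\log^*k$, and $\lambda\le i$ whenever $g\ge\log^{(i)}k$. Note that $k^{O(\lambda^2)}=2^{O(k)}$.

Let $b=\lceil\log k\rceil$, and let $\F$ be the field with $2^{2b}$ elements, so $k^2\le|\F|<4k^2$. We identify $\F$ with $\{0,1\}^{2b}$ by fixing a basis over $\mathrm{GF}(2)$.

The following result lets us work over the universe $\F$.

\begin{lemma}[\cite{NSS}; see also \cite{book}]\label{lem:split}
In time $k^{O(1)}n\log n$ one can list $k^{O(1)}\log n$ functions from $[n]$ to $[k^2]$ such that every set of at most $k$ elements is mapped injectively by one of them.
\end{lemma}

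\begin{obs}\label{obs:lift}
Suppose that a family over a universe of at least $k^2$ elements satisfies a symmetric restriction with $s\le k$, or is $(w,r)$-cover-free with $w+r\le k$. Composing its members with the functions of Lemma~\ref{lem:split} gives a family over $[n]$ with the same property. The size grows by a factor $k^{O(1)}\log n$.
\end{obs}

Next, we extend the greedy construction of hitting sets from events to nonnegative functions. We write $\Ex f$ for the mean of $f$ under the uniform distribution.

\begin{lemma}\label{lem:greedy}
Let ${\cal C}$ be a nonempty list of functions $f:\Z_m^V\to\mathbb{Q}_{\ge0}$, each given by a set of at most $s$ variables on which it depends, where $s\ge1$, and by its table on these variables. Let $T=\lceil\log m^s\rceil$ and $Q=2(T+1)$. In time polynomial in the input length, $|V|$ and $m^s$, one can compute sets $H(0),\dots,H(T)\subseteq\Z_m^V$ such that:
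\begin{enumerate}
\item $|H(t)|\le2^t(1+\ln|{\cal C}|)$ for all $t$.
\item For every $f\in{\cal C}$ there are $t$ and $U\in H(t)$ with $f(U)\ge2^t\,\Ex f/Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort the table of $f$ as $f_1\ge\dots\ge f_W$, where $W\le m^s$, and let $i$ maximize $if_i$. Then
\[W\cdot\Ex f=\sum_{j\le W}f_j\le if_i\sum_{j\le W}\frac1j\le if_i(T+1).\]
Let $G_f\subseteq\Z_m^V$ consist of the assignments that select one of the first $i$ entries. Its density is $\sigma=i/W$. Put $t_f=\lceil\log(1/\sigma)\rceil\le T$, so that $\sigma\ge2^{-t_f}$ and $1/\sigma>2^{t_f-1}$. Every $U\in G_f$ satisfies
\[f(U)\ge f_i\ge\frac{\Ex f}{\sigma(T+1)}\ge\frac{2^{t_f}\,\Ex f}{Q}.\]

It remains to find, for each $t$, a small set $H(t)$ that meets every $G_f$ with $t_f=t$. In expectation, a uniform $U$ lies in at least a $2^{-t}$ fraction of those sets that have not yet been met. We find an assignment that does at least as well by fixing one variable at a time, computing the conditional expectations from the tables, and we add it to $H(t)$. After $z$ rounds at most $|{\cal C}|\exp(-z/2^t)$ sets remain. Hence there are at most $2^t\ln|{\cal C}|+1$ rounds.\qed
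\end{proof}

\section{Derandomizing Symmetric Restrictions}\label{sec:sym}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:sym}
Fix constants $c$ and $\gamma$. Let $E$ be a symmetric restriction of density $\delta$ with $c$ blocks, given by its truth table, such that $s\le k$ and $m^s\le2^{\gamma kg}$. A family ${\cal H}\subseteq\Z_m^{\F}$ of size $\delta^{-1}k^{O(\lambda)}$ that satisfies $E$ can be found deterministically in time $2^{O(kg)}$. Consequently, a family over $[n]$ of size $\delta^{-1}k^{O(\lambda)}\log n$ that satisfies $E$ can be found in time $2^{O(kg)}+\delta^{-1}k^{O(\lambda)}n\log n$.
\end{theorem}

The proof has three parts. We first define the levels and bound the number of collisions at each of them. We then list the functions that can arise at a level, and show that there are only $2^{O(kg)}$ of them. Finally, we choose the tables one at a time, from the finest level to the coarsest.

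\myparagraph{The Levels} Let $e_1=g+7$ and $e_{j+1}=2^{e_j-j}$. By induction, $e_j\ge\max\{8,2j\}$, since this inequality gives
\[e_{j+1}\ge2^{e_j/2}\ge2e_j.\]
It follows that $e_{j+2}\ge2^{e_{j+1}/2}\ge2^{e_j}$, and so $e_{2\lambda+1}\ge\tau_\lambda\ge k\ge b$. Let $\ell$ be the least $j$ with $e_j\ge b$. Then $\ell\le2\lambda+1$. For $1\le j\le\ell$, put $d_j=b+\min\{e_j,b\}$. Thus $d_1<\dots<d_\ell=2b$.

Given $\alpha\in\F\setminus\{0\}$, the {\em level-$j$ bucket} of $v\in\F$ is the string $\nu_j(v)$ formed by the first $d_j$ bits of $\alpha v$. Note that $\nu_\ell$ is injective. An element of a set $S\subseteq\F$ is {\em crowded at level $j$} if it shares its level-$j$ bucket with another element of $S$.

\begin{lemma}\label{lem:hash}
For every $S\subseteq\F$ of size $s$ there is $\alpha\ne0$ such that, for all $1\le j<\ell$, at most $s/e_{j+1}$ elements of $S$ are crowded at level $j$.
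\end{lemma}

\begin{proof}
Choose $\alpha\neq0$ uniformly, and let $X_j$ count the crowded elements at level $j<\ell$. For $v\ne v'$, the element $\alpha(v-v')$ is uniform among the nonzero elements, so its first $d_j$ bits vanish with probability at most $2^{-d_j}$. As $s\le2^b$, we get $\Ex X_j\le s^22^{-d_j}\le s2^{-e_j}$. Therefore
\[\Ex\sum_{j<\ell}\frac{e_{j+1}X_j}{s}\le\sum_{j<\ell}2^{-j}<1.\]
For some $\alpha$ the sum is less than $1$, and then so is each of its terms.\qed
\end{proof}

\myparagraph{The Functions} A {\em level-$j$ table} is a map $U:\{0,1\}^{d_j}\to\Z_m$. A {\em level-$j$ item} is a triple $(\nu,y,i)\in\{0,1\}^{d_j}\times\Z_m\times[c]$, consisting of a bucket, a shift and a block. Let $a_1=s$, and let $a_j=\lfloor s/e_j\rfloor$ for $j\ge2$.

Consider a multiset $I$ of at most $a_j$ level-$j$ items, in which at most $s_i$ items belong to block $i$, for each $i$. For a level-$j$ table $U$, define $f_{j,I}(U)$ as the probability that the following experiment produces a member of $E$.
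\begin{itemize}
\item If $j\ge2$, draw independent uniform symbols $z_P\in\Z_m$ for all $P\in\{0,1\}^{d_{j-1}}$. Each item $(\nu,y,i)$ places the symbol $z_P+U(\nu)+y$ in its own coordinate of block $i$, where $P$ is the prefix of $\nu$ of length $d_{j-1}$. If $j=1$, the item places the symbol $U(\nu)+y$.
\item All the remaining coordinates receive independent uniform symbols.
\end{itemize}
Since $E$ is symmetric, it does not matter which coordinates of a block the items occupy. Let ${\cal C}_j$ be the list of all these functions $f_{j,I}$.

\begin{lemma}\label{lem:count}
For $1\le j\le\ell$, we have $|{\cal C}_j|=2^{O(kg)}$. Every function in ${\cal C}_j$ depends on at most $s$ entries of $U$, and the tables of all these functions can be computed in time $2^{O(kg)}$.
\end{lemma}

\begin{proof}
Write $a=a_j$. If $a=0$, the list has one function. Otherwise, the number of items is $M=cm2^{d_j}$, where $a\le M\le2cmk2^{e_j}$. There are $\binom{M+a}{a}\le(6M/a)^a$ multisets of at most $a$ items, so
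\[\log|{\cal C}_j|\le a\log(12c)+a\log m+ae_j+a\log(k/a).\]
The first term is $O(k)$, the second is at most $\gamma kg$, and the last is at most $k$. The third is at most $k(g+7)$ if $j=1$, and at most $s$ if $j\ge2$.

The function $f_{j,I}$ reads at most $|I|\le s$ entries of $U$, and at most $s$ of the random symbols affect the outcome of its experiment. Hence its table can be computed by examining at most $m^{2s}$ cases. Its values are multiples of $m^{-s}$.\qed
\end{proof}

\myparagraph{The Algorithm} Algorithm \alg{ResAlg}, given below, applies Lemma~\ref{lem:greedy} once per level. It outputs sums of tables, using only those combinations of the sets $H_j(t)$ whose product is small enough.

\begin{algorithm}[!ht]
\caption{\alg{ResAlg}$(E,k,g)$}
\begin{algorithmic}[1]
\STATE let $T=\lceil\log m^s\rceil$, $Q=2(T+1)$ and ${\cal H}=\emptyset$.
\FOR{$j=1,\dots,\ell$}
\STATE apply Lemma~\ref{lem:greedy} to ${\cal C}_j$, obtaining sets $H_j(0),\dots,H_j(T)$ of level-$j$ tables.
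\ENDFOR
\FORALL{$\alpha\in\F\setminus\{0\}$ and $(t_1,\dots,t_\ell)\in\{0,\dots,T\}^\ell$ with $2^{t_1+\dots+t_\ell}\le Q^\ell/\delta$}\label{step:profile}
\FORALL{$(U_1,\dots,U_\ell)\in H_1(t_1)\times\dots\times H_\ell(t_\ell)$}
\STATE add to ${\cal H}$ the string $x$ given by $x(v)=\sum_{j=1}^{\ell}U_j(\nu_j(v))$, for $v\in\F$.\label{step:sum}
\ENDFOR
\ENDFOR
\STATE return ${\cal H}$.
\end{algorithmic}
\end{algorithm}

\myparagraph{Correctness and Running Time} Fix disjoint sets $S_1,\dots,S_c\subseteq\F$ with $|S_i|=s_i$. Let $S$ be their union, and fix $\alpha$ as in Lemma~\ref{lem:hash}. For tables $U_1,\dots,U_\ell$, let $x$ be the string defined in Step~\ref{step:sum}. For $0\le j\le\ell$, define
\[\Psi_j(U_{j+1},\dots,U_\ell)=\Pr_{U_1,\dots,U_j}\big[(x|_{S_1},\dots,x|_{S_c})\in E\big],\]
where $U_1,\dots,U_j$ are independent uniform tables. Then $\Psi_0$ takes only the values $0$ and $1$. Also $\Psi_\ell=\delta$, because $\nu_\ell$ is injective.

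\begin{lemma}\label{lem:member}
Let $1\le j\le\ell$, and fix any tables $U_{j+1},\dots,U_\ell$. The function $U\mapsto\Psi_{j-1}(U,U_{j+1},\dots,U_\ell)$ belongs to ${\cal C}_j$, and its mean is $\Psi_j(U_{j+1},\dots,U_\ell)$.
\end{lemma}

\begin{proof}
The claim about the mean follows from the definition. For $v\in S_i$, let $y_v=\sum_{h>j}U_h(\nu_h(v))$, and call $(\nu_j(v),y_v,i)$ the item of $v$.

If $j=1$, then $x(v)=U(\nu_1(v))+y_v$. So the function is $f_{1,I}$, where $I$ consists of the items of all the elements of $S$.

Now let $j\ge2$. For $P\in\{0,1\}^{d_{j-1}}$, let $z_P=\sum_{h<j}U_h(P_h)$, where $P_h$ is the prefix of $P$ of length $d_h$. Given $U_1,\dots,U_{j-2}$, the symbols $z_P$ are fixed shifts of distinct entries of $U_{j-1}$. Hence they are independent and uniform. We have
\[x(v)=z_{\nu_{j-1}(v)}+U(\nu_j(v))+y_v.\]
If $v$ is not crowded at level $j-1$, then $z_{\nu_{j-1}(v)}$ occurs in the symbol of no other element of $S$. In this case $x(v)$ is uniform and independent of the other symbols on $S$, for every $U$. So the function is $f_{j,I}$, where $I$ consists of the items of the elements that are crowded at level $j-1$. By the choice of $\alpha$, we have $|I|\le a_j$.\qed
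\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:sym}.}
We choose $U_\ell,U_{\ell-1},\dots,U_1$, in this order. Once $U_{j+1},\dots,U_\ell$ are chosen, Lemmas~\ref{lem:member} and~\ref{lem:greedy} provide $t_j$ and $U_j\in H_j(t_j)$ such that
\[\Psi_{j-1}(U_j,\dots,U_\ell)\ge\frac{2^{t_j}}{Q}\,\Psi_j(U_{j+1},\dots,U_\ell).\]
Chaining these inequalities gives
\[1\ge\Psi_0(U_1,\dots,U_\ell)\ge\frac{2^{t_1+\dots+t_\ell}\,\delta}{Q^\ell}>0.\]
Thus $\Psi_0(U_1,\dots,U_\ell)=1$, and $(t_1,\dots,t_\ell)$ meets the condition in Step~\ref{step:profile}. The corresponding string is therefore in ${\cal H}$. This shows that ${\cal H}$ satisfies $E$.

By Lemma~\ref{lem:greedy},
\[|{\cal H}|\le|\F|\cdot(T+1)^\ell\cdot\frac{Q^\ell}{\delta}\cdot\prod_{j=1}^{\ell}(1+\ln|{\cal C}_j|).\]
Each of $T$, $Q$ and $\ln|{\cal C}_j|$ is $O(kg)=O(k^2)$, and $\ell\le2\lambda+1$. Hence $|{\cal H}|\le\delta^{-1}k^{O(\lambda)}$. The sets $H_j(t)$ are computed in time $2^{O(kg)}$, by Lemmas~\ref{lem:greedy} and~\ref{lem:count}. Since $\delta\ge m^{-s}$, listing ${\cal H}$ takes time $2^{O(kg)}$ as well. The statement for $[n]$ follows from Observation~\ref{obs:lift}.\qed

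\section{A Construction of Cover-Free Families}\label{sec:cff}

We now turn to cover-free families. Let $s=w+r$ and $p=w/s$. Since $w$ is a mode of the binomial distribution with parameters $s$ and $p$,
\begin{equation}\label{eq:mode}
p^w(1-p)^r\ge\frac{1}{(s+1)\binom sw}.
\end{equation}
Suppose that $p=h/m$ with $m$ bounded. We can then apply Theorem~\ref{thm:sym} directly, asking for symbols less than $h$ on $A$ and at least $h$ on $B$. By (\ref{eq:mode}), with $g=1$ this gives overhead $k^{O(\log^*k)}$.

In general, the denominator of $p$ is too large for Theorem~\ref{thm:sym}, and rounding $p$ to a bounded denominator loses an exponential factor. We therefore use a small alphabet to decide most of the elements. One symbol is reserved for elements that are left undecided. These form a smaller instance, for which we can afford a much larger alphabet.

\myparagraph{Some Definitions} Let $w,r\ge1$ and $s=w+r\le k$. Put
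\[m=2^{\lceil kg/s\rceil+1}\qquad\text{and}\qquad h=\lfloor mw/s\rfloor.\]
Then $m^s\le2^{3kg}$ and $0\le h\le m-1$. We identify $\Z_m$ with $\{0,\dots,m-1\}$. For $0\le w'\le w$ and $0\le r'\le r$, let $E_{w',r'}\subseteq\Z_m^w\times\Z_m^r$ be defined by two conditions:
\begin{itemize}
\item In the first block, exactly $w'$ symbols equal $h$, and the others are less than $h$.
\item In the second block, exactly $r'$ symbols equal $h$, and the others exceed $h$.
\end{itemize}
Let $\delta_{w',r'}=|E_{w',r'}|/m^s$. If this number is positive, $E_{w',r'}$ is a symmetric restriction with two blocks.

\myparagraph{The Algorithm} Algorithm \alg{CoverAlg} chooses the numbers of undecided elements, calls \alg{ResAlg}, and settles the undecided elements recursively. The parameters $k$ and $g$, and the universe $\F$, are the same in all calls.

\begin{algorithm}[!ht]
\caption{\alg{CoverAlg}$(w,r)$}
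\begin{algorithmic}[1]
\STATE {\bf if} $w=0$ {\bf then} return $\{\emptyset\}$. {\bf else if} $r=0$ {\bf then} return $\{\F\}$. {\bf end if}
\STATE among the pairs $(w',r')$ with $w'+r'\le2s/m$, choose one that maximizes $\delta_{w',r'}/\binom{w'+r'}{w'}$.\label{step:choose}
\STATE ${\cal H}\Leftarrow$ \alg{ResAlg}$(E_{w',r'},k,g)$.
\STATE ${\cal F}'\Leftarrow$ \alg{CoverAlg}$(w',r')$.
\STATE return the sets $\{v\in\F:x(v)<h\}\cup\{v\in F':x(v)=h\}$, for all $x\in{\cal H}$ and $F'\in{\cal F}'$.
\end{algorithmic}
\end{algorithm}

\myparagraph{Correctness and Running Time} The next lemma shows that the choice in Step~\ref{step:choose} loses only a polynomial factor. In particular, the chosen restriction is nonempty.

\begin{lemma}\label{lem:digit}
The pair chosen in Step~\ref{step:choose} satisfies
\[\delta_{w',r'}^{-1}\binom{w'+r'}{w'}\le2(s+1)^3\binom sw.\]
\end{lemma}

\begin{proof}
Let $A$ and $B$ be disjoint sets of sizes $w$ and $r$. For $v\in A\cup B$, draw $y_v\in[0,1)$ uniformly and independently, and let $x(v)=\lfloor my_v\rfloor$. Let $Z$ be the event that $y_v<p$ on $A$ and $y_v\ge p$ on $B$. Its probability is the left side of~(\ref{eq:mode}).

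Put $\theta=mp-h\in[0,1)$. Given $Z$, an element of $A$ has $x(v)=h$ with probability $\theta/(mp)$, and an element of $B$ has $x(v)=h$ with probability $(1-\theta)/(m(1-p))$. As $w=ps$ and $r=(1-p)s$, the expected number of such elements is $s/m$. By Markov's inequality, there are at most $2s/m$ of them with conditional probability at least $1/2$.

The probability that $Z$ holds, with exactly $w'$ such elements in $A$ and $r'$ in $B$, is $\delta_{w',r'}\theta^{w'}(1-\theta)^{r'}$, where $0^0=1$. By the binomial theorem, $\theta^{w'}(1-\theta)^{r'}\le1/\binom{w'+r'}{w'}$. Hence
\[\sum_{w'+r'\le2s/m}\frac{\delta_{w',r'}}{\binom{w'+r'}{w'}}\ge\frac{\Pr[Z]}{2}\ge\frac{1}{2(s+1)\binom sw}.\]
The sum has at most $(s+1)^2$ terms, and Step~\ref{step:choose} picks a largest one.\qed
\end{proof}

We can now prove the tradeoff.

\begin{theorem}\label{thm:cff}
Let $w+r\le k$, and let $N=\binom{w+r}{w}k^{C\lambda^2}\log n$, where $C$ is a sufficiently large absolute constant. A $(w,r)$-cover-free family over $[n]$ of size at most $N$ can be found deterministically in time $2^{O(kg)}+O(Nn)$. In particular, for every fixed $i$, overhead $(w+r)^{O(1)}$ can be achieved in time $2^{O(k\log^{(i)}k)}$, where $k=w+r$, plus the time for the output.
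\end{theorem}

\begin{proof}
We first show by induction that \alg{CoverAlg}$(w,r)$ returns a $(w,r)$-cover-free family over $\F$. This is clear if $w=0$ or $r=0$. Otherwise, let $A,B\subseteq\F$ be disjoint sets of sizes $w$ and $r$. By Theorem~\ref{thm:sym}, some $x\in{\cal H}$ has $(x|_A,x|_B)\in E_{w',r'}$. Let $A'\subseteq A$ and $B'\subseteq B$ consist of the elements with $x(v)=h$. They have sizes $w'$ and $r'$, and $w'+r'<s$ because $m\ge4$. By induction, some $F'\in{\cal F}'$ contains $A'$ and avoids $B'$. The set built from $x$ and $F'$ contains $A$ and avoids $B$.

Next we bound the depth of the recursion. Call $\rho=kg/s$ the {\em ratio} of a call with $w,r\ge1$. In the first call, $\rho\ge g=\tau_0$. Since $w'+r'\le2s/m\le s2^{-\rho}$, the next call, if it does not return at once, has ratio at least $\rho2^\rho\ge2^\rho$. After $\lambda$ such steps the ratio is at least $\tau_\lambda\ge k$. At that point $w'+r'\le k2^{-k}<1$, and the recursion ends. Thus \alg{ResAlg} is called at most $\lambda+1$ times.

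Let ${\cal F}$ be the family returned by a call. By Theorem~\ref{thm:sym} and Lemma~\ref{lem:digit},
\[\frac{|{\cal F}|}{\binom sw}\le\frac{k^{O(\lambda)}\,\delta_{w',r'}^{-1}\,|{\cal F}'|}{\binom sw}\le k^{O(\lambda)}\cdot\frac{|{\cal F}'|}{\binom{w'+r'}{w'}}.\]
In the last call the corresponding quotient is $1$. Therefore the first call returns at most $\binom{w+r}{w}k^{O(\lambda^2)}$ sets. Every family that arises has size $2^{O(kg)}$, and every call of \alg{ResAlg} takes time $2^{O(kg)}$, so this also bounds the total time. Observation~\ref{obs:lift} transfers the family to $[n]$.

For the last statement, take $g=\lceil\log^{(i)}k\rceil$, with $k$ large enough that $g\ge1$. Then $\lambda\le i$.\qed
\end{proof}

With $g=1$, the time apart from the output is $2^{O(k)}$. The splitting step of \cite{NSS}, used with a constant number of parts, makes the constant in this exponent as small as we wish.

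\begin{theorem}\label{thm:fast}
Fix $\varepsilon>0$, and let $k=w+r$. A $(w,r)$-cover-free family over $[n]$ of size at most
\[N=\binom kw k^{O((\log^*k)^2)}\log n\]
can be found deterministically in time $O(2^{\varepsilon k}+Nn)$. If $\min\{w,r\}\ge\varepsilon k$, the time is $O(Nn)$.
\end{theorem}

\begin{proof}
By Observation~\ref{obs:lift}, it suffices to treat the universe $[k^2]$. Let $D$ be a constant, and let $k'=\max\{2,\lceil k/D\rceil\}$. For all $w',r'$ with $w'+r'\le k'$, compute a $(w',r')$-cover-free family ${\cal F}_{w',r'}$ over $[k^2]$ by Theorem~\ref{thm:cff}, with parameters $k'$ and $g=1$. This takes time $2^{O(k')}k^{O(1)}$, which is $O(2^{\varepsilon k})$ if $D$ is large enough.

Now consider every partition of $[k^2]$ into consecutive, possibly empty, intervals $J_1,\dots,J_D$. Consider also every choice of numbers $w_i,r_i\ge0$ with $\sum_iw_i=w$, $\sum_ir_i=r$ and $w_i+r_i\le k'$ for all $i$. For each such choice, output all the sets $\bigcup_i(F_i\cap J_i)$ with $F_i\in{\cal F}_{w_i,r_i}$.

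Given $A$ and $B$, some partition has at most $k'$ elements of $A\cup B$ in each interval. Taking $w_i=|A\cap J_i|$ and $r_i=|B\cap J_i|$, we see that one of the output sets contains $A$ and avoids $B$. There are $k^{O(D)}$ choices. Since $\prod_i\binom{w_i+r_i}{w_i}\le\binom kw$, each of them contributes at most $\binom kwk^{O(D(\log^*k)^2)}$ sets, and each set is written in time $k^{O(1)}$.

The last statement holds because $\binom kw\ge2^{\min\{w,r\}}$.\qed
\end{proof}

\section{Further Applications}\label{sec:app}

Theorem~\ref{thm:sym}, with $g=1$, applies directly to two other objects over a fixed alphabet $\Z_m$. In both cases the time is $2^{O(k)}$ plus $n$ times the stated size.

\myparagraph{Radius-Covering Arrays \cite{CKRS}} Here we need a family of strings of length $n$ such that, on any $k$ coordinates, every pattern is within Hamming distance $\rho$ of some member. Let $\mathrm{Vol}$ be the size of a Hamming ball of radius $\rho$ in $\Z_m^k$. Any such family has at least $m^k/\mathrm{Vol}$ members. Group the $k$ coordinates according to the symbol that the pattern prescribes. This gives at most $(k+1)^m$ symmetric restrictions with $m$ blocks, each of density $\mathrm{Vol}/m^k$. The union of the resulting families has size $(m^k/\mathrm{Vol})\,k^{O(\log^*k)}\log n$.

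\myparagraph{Separating Hash Families \cite{SWC}} Fix $c\le m$, and let $s_1+\dots+s_c=k$. We need functions from $[n]$ to $\Z_m$ such that any $c$ disjoint sets of sizes $s_1,\dots,s_c$ are mapped to pairwise disjoint sets by one of them. This is a single symmetric restriction. If a random function succeeds with probability $\delta$, we obtain a family of size $\delta^{-1}k^{O(\log^*k)}\log n$, while the union bound gives $O(\delta^{-1}k\log n)$.

\end{document}
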